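\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\ark}{ark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Partition rank and strength over rings]{Partition rank and strength\\
over valuation rings and Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition rank of a multilinear form is the least number of products of
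multilinear forms of lower degree that add up to it. For a form with integer
coefficients, a shortest expression over the rationals may need denominators.
We show that these can be removed at small cost. Over any valuation ring or
Dedekind domain, a $d$-linear form of partition rank $r$ over the fraction field
has partition rank at most $2^{d-1}r$ over the ring if the residue fields are
infinite, and $O_d(r\log(r+1))$ in general. We deduce a similar result for
strength. We also answer a question of Chen on partition rank: reduction modulo
the maximal ideal of a valuation ring can increase it as soon as $d\geq 4$, but
only by a factor depending on $d$, whatever the residue field.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\geq 2$ and let $x_1,\ldots,x_d$ be disjoint tuples of variables, of
lengths $n_1,\ldots,n_d$. For a commutative ring $R$ and a subset $I$ of
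$[d]:=\{1,\ldots,d\}$, let $M_I(R)$ consist of the polynomials over $R$ that
involve only the tuples $x_j$ with $j\in I$ and are linear in each of them. We
call these the \emph{multilinear forms with support $I$}. The following notion
is due to Naslund \cite{Naslund20} when $R$ is a field.

\begin{de}
For $t\in M_{[d]}(R)$, the \emph{partition rank} $\prk_R(t)$ is the least $r$
for which one can write
\[ t=\sum_{i=1}^r a_ib_i, \qquad a_i\in M_{I_i}(R),\quad
b_i\in M_{[d]\setminus I_i}(R),\quad \emptyset\neq I_i\subsetneq [d]. \]
\end{de}

\subsection{Partition rank and denominators}

Suppose that $R$ is a domain with fraction field $K$. Then
$\prk_K(t)\leq\prk_R(t)$. In the other direction, clearing the denominators in a
decomposition over $K$ only yields a decomposition of a multiple of $t$. For
bilinear forms over $\ZZ$, the Smith normal form shows that the two ranks
nevertheless agree. In higher degree they need not, because denominators can
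cancel between terms that belong to different partitions of $[d]$.

\begin{ex}\label{ex:Pluecker}
Let $d=4$ and $x_i=(u_i,w_i)$, where $u_i$ has length $2$ and $w_i$ has length
$n$. For $i<j$ let $\omega_{ij}:=\det(u_i,u_j)$ and let $\beta_{ij}$ be the dot
product of $w_i$ and $w_j$. Take a nonzero $\pi\in R$ and set
$\eta_{ij}:=\omega_{ij}+\pi\beta_{ij}$. Since
$\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}=0$, the
form
\[ t:=\pi^{-1}(\eta_{12}\eta_{34}-\eta_{13}\eta_{24}+\eta_{14}\eta_{23}) \]
has coefficients in $R$, and $\prk_K(t)\leq 3$. For $R=\ZZ$, $\pi$ a prime and
$n=25$, the argument in Section~\ref{sec:Jump} shows that $\prk_\ZZ(t)\geq 4$.
\end{ex}

Our first theorem limits the gap between the two ranks. The bound does not depend
on the number of variables or on the size of the denominators.

\begin{thm}\label{thm:Integral}
Let $R$ be a valuation ring or a Dedekind domain with fraction field $K$, let
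$t\in M_{[d]}(R)$, and set $r:=\prk_K(t)$. If $R/\fm$ is infinite for every
maximal ideal $\fm$, then $\prk_R(t)\leq 2^{d-1}r$. In general, and in
particular for $R=\ZZ$,
\[ \prk_R(t)\leq 2^{d-1}\,r\,\lceil (d-1)\log_2(r+1)\rceil. \]
For valuation rings, $2^{d-1}$ can be replaced by $2^{d-1}-1$ in both bounds.
\end{thm}

The valuation rings in this theorem need not be discrete or complete, and there
is no condition on the characteristic of $K$ or of the residue fields.

\begin{re}
Some hypothesis on $R$ is needed, even for $d=2$. Let $F$ be a field and let
$R:=F[u_iv_j\mid i,j\geq 1]$, where the $u_i,v_j$ are indeterminates and $u_iv_j$
has degree $1$. The matrix $(u_iv_j)_{i,j\leq n}$ has rank $1$ over $K$. Suppose
that it is a product $BC$ of matrices over $R$, where $B$ has fewer than $n$
columns. In terms of homogeneous components it then equals $B_0C_1+B_1C_0$.
Choosing nonzero $\alpha,\gamma\in F^n$ with $\alpha^TB_0=0$ and $C_0\gamma=0$, we
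find $(\sum_i\alpha_iu_i)(\sum_j\gamma_jv_j)=0$, which is absurd. So the
partition rank over $R$ is $n$.
\end{re}

\subsection{Partition rank and reduction}

Now let $R$ be a local domain with fraction field $K$ and residue field $k$, and
let $\ol{t}\in M_{[d]}(k)$ be the reduction of $t\in M_{[d]}(R)$. For $R$ the
Cohen ring of an arbitrary field $k$ of positive characteristic, Chen showed that
the slice rank of $\ol{t}$ over $k$ is at most that of $t$ over $K$
\cite[Lemma 4.1]{Chen26}, and asked whether the same holds for partition rank
\cite[Question 5.1]{Chen26}. For $d\leq 3$ it does, since the two notions then
coincide. The next two theorems answer the question for $d\geq 4$: the inequality
is true up to a constant factor, and that factor cannot be omitted. We write
$A\ll_d B$ if $A\leq C_dB$ for some $C_d$ depending on $d$ alone.

\begin{thm}\label{thm:Reduction}
Let $R$ be a valuation ring or a regular local ring, and let $t\in M_{[d]}(R)$.
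Then $\prk_k(\ol{t})\ll_d\prk_K(t)$. If $k$ is infinite, then
$\prk_k(\ol{t})\leq(2^{d-1}-1)\prk_K(t)$.
\end{thm}

\begin{thm}\label{thm:Jump}
Let $R$ be a local domain that is not a field. For all $d\geq 4$ and $m\geq 1$
there is a form $t\in M_{[d]}(R)$, in a suitable number of variables, with
$\prk_K(t)\leq 3m$ and $\prk_k(\ol{t})\geq 4m$.
\end{thm}

\begin{re}
Chen asks the same question for tensor rank, with a view to comparing the
exponents of matrix multiplication in different characteristics. There the exact
inequality fails by a classical example: for a nonzero non-unit $\pi$, the tensor
$\pi^{-1}((e_1+\pi e_2)^{\otimes 3}-e_1^{\otimes 3})$ has rank $2$ over $K$ and
its reduction has rank $3$. Our results say nothing about matrix multiplication.
\end{re}

\subsection{Connections to the literature}

Over fields, the dependence of partition rank on the coefficients has been
studied intensively. Adiprasito-Kazhdan-Ziegler conjectured that it drops by at
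most a constant factor on passing to the algebraic closure \cite{AKZ21}.
Cohen-Moshkovitz bounded partition rank by $2^{d-1}-1$ times the geometric rank
over algebraically closed fields \cite{CM23}. Linear bounds over large classes of
infinite fields are due to Baily-Lampert \cite{BL24} and Chen-Ye \cite{CY26a}.
Over finite fields, Moshkovitz-Zhu obtained a quasi-linear bound in terms of
analytic rank \cite{MZ22}, and Chen-Ye recently obtained a linear one
\cite{CY26b}.

These results concern decompositions over $K$ or over $k$, and they do not
directly produce one over $R$. For $R=\ZZ_p$ one could decompose $\ol{t}$, lift
the factors, subtract, divide by $p$ and repeat, but this yields no bound on the
number of steps. We are not aware of an earlier bound on $\prk_\ZZ(t)$ in terms of
$\prk_\QQ(t)$ for any $d\geq 4$.

Theorem~\ref{thm:Reduction} is closer to earlier work. Geometric rank does not
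increase under reduction, so a linear bound follows whenever partition rank is
known to be linear in geometric rank over $k$. Our theorem needs no assumption on
$k$, which in particular may be imperfect. For comparison, if
$R=k[[\epsilon]]$ with $k$ an arbitrary infinite field, then the de-bordering
theorem of Bik-Draisma-Lampert-Ziegler \cite{BDLZ25} gives
$\prk_k(\ol{t})\ll_d\prk_K(t)^{d-1}$.

Example~\ref{ex:Pluecker} is obtained by perturbing a three-term identity.
Ballico-Bik-Oneto-Ventura used this device to show that the quartics of strength
at most $3$ do not form a closed set \cite{BBOV22}. See also \cite{BD26} on the
closedness of loci of bounded strength and partition rank.

Our method leaves the following open.

\begin{question}
Can the logarithm in Theorem~\ref{thm:Integral} be removed? Is $\prk_R(t)$ bounded
in terms of $d$ and $\prk_K(t)$ when $R$ is a two-dimensional ring such as
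$\CC[u,v]$?
\end{question}

\subsection{Strength over rings}

The counterpart of partition rank for homogeneous polynomials goes back to
Schmidt \cite{Schmidt85}.

\begin{de}
Let $f$ be a homogeneous polynomial of degree $d\geq 2$ over $R$. Its
\emph{strength} $s_R(f)$ is the least $r$ such that $f=\sum_{i=1}^r a_ib_i$ with
$a_i,b_i$ homogeneous of positive degree and with coefficients in $R$.
\end{de}

\begin{thm}\label{thm:Strength}
Let $R$ be a valuation ring or a Dedekind domain with fraction field $K$, let $f$
be homogeneous of degree $d\geq 2$ over $R$, and set $r:=s_K(f)$. Then
$s_R(d!\,f)\ll_d r\log(r+1)$. If $R/\fm$ is infinite for every maximal ideal
$\fm$, then $s_R(d!\,f)\ll_d r$.
\end{thm}

When $d!$ is a unit in $R$, this bounds $s_R(f)$ itself. We do not know whether
the factor $d!$ is needed otherwise.

For $f$ over $\QQ$ in $n$ variables, let $B(f)$ be the codimension in $\CC^n$ of
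the common zero set of the partial derivatives of $f$. It is easy to see that
$B(f)\leq 2s_\QQ(f)$, and Baily-Lampert proved that $s_\QQ(f)\ll_d B(f)$
\cite{BL24}. Theorem~\ref{thm:Strength} therefore has the following consequence.

\begin{cor}
Every homogeneous polynomial $f$ of degree $d\geq 2$ with integer coefficients
satisfies
\[ \tfrac12 B(f)\leq s_\ZZ(d!\,f)\ll_d B(f)\log(B(f)+1). \]
\end{cor}

\subsection{Ideals generated by multilinear forms}

We obtain Theorem~\ref{thm:Integral} from a stronger result, in which one list of
integral factors serves all forms in an ideal at once.

\begin{de}
For $e\geq 1$, let $A_e(R)$ be the quotient of $R[x_1,\ldots,x_e]$ by the ideal
generated by all products of two variables, equal or not, from the same tuple.
Thus $A_e(R)=\bigoplus_{I\subseteq[e]}M_I(R)$. An ideal of $A_e(R)$ has
\emph{size at most $r$} if it is generated by at most $r$ multilinear forms with
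nonempty support.
\end{de}

A \emph{semilocal B\'ezout domain} is a domain with finitely many maximal ideals
in which every finitely generated ideal is principal. Valuation rings and
semilocal Dedekind domains are examples.

\begin{thm}\label{thm:Ideal}
Let $R$ be a semilocal B\'ezout domain or a Dedekind domain, with fraction field
$K$. Let $J\subseteq A_e(K)$ be an ideal of size at most $r$, where $r\geq 1$.
Let $N$ be a positive integer such that
\begin{equation}\label{eq:N}
|R/\fm|^N\geq(r+1)^e\quad\text{for every maximal ideal $\fm$ of $R$.}
\end{equation}
Then $J\cap A_e(R)$ is contained in an ideal of $A_e(R)$ of size at most
$(2^e-1)Nr$ in the semilocal case, and of size at most $2^eNr$ in the Dedekind
case.
\end{thm}

\subsection{Proof overview}

We solve the $r$ equations that generate $J$, one tuple of variables at a time.
This gives a rational map into their zero set that moves a point in only $r$
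fixed directions. The Taylor coefficients of this map at a suitable point
generate the required ideal. The use of mixed derivatives of a rational
parametrisation, and with it the constant $2^{d-1}-1$, comes from
Cohen-Moshkovitz \cite{CM23}. Related constructions that treat the tuples one at
a time appear in \cite{MZ22,BL24,CY26a}.

What has to be added is control over denominators. At each step we normalise the
maximal minors of a linear system by their content. We do this while the earlier
tuples are still variables, before any point is chosen. The only denominator that
remains is a polynomial $\Delta$ that is nonzero modulo every maximal ideal. So
all Taylor coefficients are integral at any point where $\Delta$ is a unit.

Such a point exists if the residue fields are infinite
(Section~\ref{sec:Infinite}). Otherwise we bound the degree of $\Delta$, find a
point over an extension of logarithmic degree, and descend
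(Section~\ref{sec:Finite}). Over fields, this last technique is used in
\cite{MZ22} and \cite[Section 4]{BDLZ25}. Theorems~\ref{thm:Reduction}
and~\ref{thm:Jump} are proved in Sections~\ref{sec:Reduction}
and~\ref{sec:Jump}.

\section{Preliminaries}

\subsection{Comparing ideals, partition rank and strength}

The algebra $A_e(R)$ is graded by the degrees in $x_1,\ldots,x_e$. Its elements
with zero constant term are nilpotent, so an element is a unit whenever its
constant term is. An ideal generated by forms $g_i\in M_{I_i}(R)$ is graded. A
form $t\in M_I(R)$ lies in this ideal if and only if
\begin{equation}\label{eq:Member}
t=\sum_{i:\,I_i\subseteq I}g_ib_i\quad\text{for some }
b_i\in M_{I\setminus I_i}(R).
\end{equation}
The two factors in each term have disjoint supports, so \eqref{eq:Member} is also
an identity in the polynomial ring.

\begin{prop}
Theorem~\ref{thm:Ideal} implies Theorems~\ref{thm:Integral}
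and~\ref{thm:Strength}.
\end{prop}

\begin{proof}
Let $t$ and $r$ be as in Theorem~\ref{thm:Integral}. We may assume $r\geq 1$. Set
$e:=d-1$ and write $t=\sum_{i=1}^r a_ib_i$ over $K$, naming the factors so that no
$a_i$ involves $x_d$. Let $J\subseteq A_e(K)$ be generated by the $a_i$. Expand
$t=\sum_c t_cx_{d,c}$ in the variables $x_{d,c}$ of the last tuple. Then each
$t_c$ lies in $J\cap M_{[e]}(R)$.

Condition \eqref{eq:N} holds for $N=\lceil e\log_2(r+1)\rceil$, and for $N=1$ if
all residue fields are infinite. Let $h_1,\ldots,h_s$ be the generators provided
by Theorem~\ref{thm:Ideal}. By \eqref{eq:Member} we have $t_c=\sum_i h_ib_{ic}$
over $R$, and so
\[ t=\sum_{i=1}^s h_i\cdot\Big(\sum_c b_{ic}x_{d,c}\Big). \]
Hence $\prk_R(t)\leq s$, which proves Theorem~\ref{thm:Integral}.

For Theorem~\ref{thm:Strength} we use the standard comparison by polarisation;
see, for instance, \cite[Section 2.1]{BDLZ25}. Let $t_f\in M_{[d]}(R)$ be the part
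of $f(x_1+\cdots+x_d)$ that is linear in every $x_j$. If $a$ and $b$ are
homogeneous of degrees $c$ and $d-c$, then $t_{ab}$ is a sum of $\binom{d}{c}$
products, one for each way of distributing the tuples over the two factors. So
$\prk_K(t_f)\leq 2^ds_K(f)$. On the other hand, $t_f(x,\ldots,x)=d!\,f(x)$, so that
$s_R(d!\,f)\leq\prk_R(t_f)$. Now apply Theorem~\ref{thm:Integral} to $t_f$.
\end{proof}

\subsection{From semilocal rings to Dedekind domains}

\begin{prop}\label{prop:Dedekind}
The semilocal case of Theorem~\ref{thm:Ideal} implies the Dedekind case.
\end{prop}

\begin{proof}
Let $R$ be a Dedekind domain. Scale the generators $g_1,\ldots,g_r$ of $J$ so that
they have coefficients in $R$, and let $G$ be the ideal that they generate in
$A_e(R)$. The $R$-module $(J\cap A_e(R))/G$ is finitely generated and torsion, so
some nonzero $a\in R$ annihilates it. If $a$ is a unit, then $G$ is the required
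ideal.

Otherwise, let $S:=\{b\in R\mid aR+bR=R\}$. Then $S^{-1}R$ is a semilocal Dedekind
domain. Its residue fields are those of $R$ at the maximal ideals containing $a$,
so it satisfies \eqref{eq:N}. The semilocal case gives forms $h_1,\ldots,h_s$ with
nonempty support, where $s\leq(2^e-1)Nr$, that generate an ideal of
$A_e(S^{-1}R)$ containing $J\cap A_e(R)$. After multiplying them by elements of
$S$, we may assume that they have coefficients in $R$. Let $H$ be the ideal that
they generate in $A_e(R)$.

For $t\in J\cap A_e(R)$ we now have $at\in G$, and $bt\in H$ for some $b\in S$.
Since $aR+bR=R$, it follows that $t\in G+H$. This ideal has size at most
$r+s\leq 2^eNr$.
\end{proof}

\subsection{Behaviour under finite free extensions}

The next lemma is the ring version of a familiar fact about finite field
extensions; see \cite[Section 2.2]{BDLZ25}.

\begin{lm}\label{lm:Descent}
Let $R'$ be a commutative $R$-algebra that is free as an $R$-module, with basis
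$\theta_1=1,\theta_2,\ldots,\theta_N$. If $H\subseteq A_e(R')$ is an ideal of size
at most $s$, then $H\cap A_e(R)$ is contained in an ideal of $A_e(R)$ of size at
most $Ns$.
\end{lm}

\begin{proof}
Write the generators of $H$ as $h_i=\sum_u\theta_uh_{iu}$, where $h_{iu}$ is a form
over $R$ with the same support as $h_i$. Taking the coefficient of $\theta_1$ is
an $A_e(R)$-linear map $\kappa:A_e(R')\to A_e(R)$ that is the identity on
$A_e(R)$. So if $t=\sum_ih_ib_i$ lies in $A_e(R)$, then
$t=\kappa(t)=\sum_{i,u}h_{iu}\,\kappa(\theta_ub_i)$.
\end{proof}

\subsection{Linear systems with primitive denominators}

Call a polynomial over $R$ \emph{primitive} if it is nonzero modulo every maximal
ideal of $R$. A product of primitive polynomials is primitive, and a primitive
constant is a unit. We regard row vectors as linear functions on column vectors.

\begin{lm}\label{lm:Cramer}
Let $R$ be a semilocal B\'ezout domain with fraction field $K$, and let $x$ be a
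possibly empty tuple of variables. Let $\lambda_1,\ldots,\lambda_m\in K[x]^n$ be
row vectors whose entries have degree at most $E$. Then there exist an integer
$\rho\leq m$, a primitive polynomial $\Delta\in R[x]$, row vectors
$\psi_1,\ldots,\psi_\rho\in R[x]^n$ and constant column vectors
$z_1,\ldots,z_\rho\in R^n$ such that:
\begin{enumerate}
\item the $\psi_l$ and the $\lambda_i$ span the same space over $K(x)$;
\item $\psi_l(z_l)=\Delta$, and $\psi_l(z_{l'})=0$ for $l\neq l'$;
\item $\Delta$ and the entries of the $\psi_l$ have degree at most $mE$.
\end{enumerate}
\end{lm}

\begin{proof}
If all $\lambda_i$ are zero, take $\rho=0$ and $\Delta=1$. Otherwise, choose a basis
of their span from among them, and let $L$ be the $\rho\times n$ matrix with these
rows. The coefficients of all $\rho\times\rho$ minors of $L$ together generate a
nonzero, finitely generated $R$-submodule of $K$. As $R$ is B\'ezout, this
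submodule equals $cR$ for some $c\in K$. Divide the first row of $L$ by $c$. The
entries of $L$ may still lie outside $R[x]$, but all of its maximal minors now lie
in $R[x]$. Moreover, for each maximal ideal $\fm$, one of these minors, say
$\Delta_\fm$, is nonzero modulo $\fm$.

By the Chinese remainder theorem there is a matrix $Z\in R^{n\times\rho}$ that is
congruent, modulo each $\fm$, to the $0/1$ matrix selecting the columns of
$\Delta_\fm$. Let $z_1,\ldots,z_\rho$ be its columns and set $\Delta:=\det(LZ)$. By
the Cauchy-Binet formula, $\Delta$ lies in $R[x]$ and is congruent to
$\Delta_\fm$ modulo each $\fm$. So $\Delta$ is primitive.

Let $\psi_1,\ldots,\psi_\rho$ be the rows of $\adj(LZ)\,L$. Then (2) holds, and so
does (1) because $\Delta\neq 0$. By Cramer's rule, $\psi_l(v)=\det(LZ')$, where $Z'$
is obtained from $Z$ by replacing the $l$-th column by $v$. Taking for $v$ a
standard basis vector and using Cauchy-Binet again, we see that each entry of
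$\psi_l$ is an $R$-linear combination of the maximal minors of $L$, as is
$\Delta$. This gives $\psi_l\in R[x]^n$ and (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:Ideal} for infinite residue fields}
\label{sec:Infinite}

By Proposition~\ref{prop:Dedekind} we may assume, in this section and the next,
that $R$ is a semilocal B\'ezout domain. We write $x$ for the list of all
variables in $x_1,\ldots,x_e$. Let $g_1,\ldots,g_r$ be multilinear forms over $K$
with nonempty support that generate $J$. The \emph{level} of $g_i$ is the largest
element of its support. We write $r_j$ for the number of $g_i$ of level $j$, so
that $r_1+\cdots+r_e=r$.

The two propositions in this section hold for arbitrary residue fields. The first
provides the rational map announced in the overview.

\begin{prop}\label{prop:Param}
There exist a primitive polynomial $\Delta\in R[x]$, integers $\rho_j\leq r_j$,
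elements $\phi_{jl}\in R[x][1/\Delta]$ and vectors $z_{jl}\in R^{n_j}$ such that
the vectors
\begin{equation}\label{eq:y}
y_j:=x_j-\sum_{l=1}^{\rho_j}\phi_{jl}\,z_{jl},\qquad j=1,\ldots,e,
\end{equation}
satisfy $g_i(y_1,\ldots,y_e)=0$ in $K(x)$ for all $i$.
\end{prop}

\begin{proof}
For $j=1,\ldots,e$ we construct a primitive $\Delta_j\in R[x_1,\ldots,x_{j-1}]$ and
a vector $Y_j\in R[x_1,\ldots,x_j]^{n_j}$. Suppose that $Y_1,\ldots,Y_{j-1}$ are
known. Substituting them into a form $g_i$ of level $j$ leaves a linear function
of $x_j$, that is, a row vector
\[ \lambda_i:=g_i(Y_1,\ldots,Y_{j-1},\,\cdot\,)\in K[x_1,\ldots,x_{j-1}]^{n_j}. \]
Apply Lemma~\ref{lm:Cramer} to these $r_j$ row vectors. Call the output $\rho_j$,
$\Delta_j$, $\psi_{jl}$, $z_{jl}$, and set
\begin{equation}\label{eq:Y}
Y_j:=\Delta_jx_j-\sum_{l=1}^{\rho_j}\psi_{jl}(x_j)\,z_{jl}.
\end{equation}
By part (2) of the lemma, $\psi_{jl}(Y_j)=0$ for all $l$. By part (1), we then have
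$\lambda_i(Y_j)=0$ for each $g_i$ of level $j$.

After step $e$, all $g_i$ vanish at $(Y_1,\ldots,Y_e)$. Set
$\Delta:=\Delta_1\cdots\Delta_e$ and $\phi_{jl}:=\psi_{jl}(x_j)/\Delta_j$. Then
$y_j=Y_j/\Delta_j$, and by multilinearity the $g_i$ also vanish at
$(y_1,\ldots,y_e)$.
\end{proof}

Next we expand this map around a point. The point does not have to be a zero of
the $g_i$.

\begin{prop}\label{prop:Expand}
Let $\Delta$ be as in Proposition~\ref{prop:Param}. Let $R'$ be a commutative ring
containing $R$, and let $p=(p_1,\ldots,p_e)$ with $p_j\in(R')^{n_j}$ be such that
$\Delta(p)$ is a unit in $R'$. Then $J\cap A_e(R)$ is contained in an ideal of
$A_e(R')$ of size at most $(2^e-1)r$.
\end{prop}

\begin{proof}
Consider the $R$-algebra homomorphism $R[x]\to A_e(R')$ given by
$x_j\mapsto p_j+x_j$. The image of $\Delta$ has constant term $\Delta(p)$ and is
therefore a unit. So the homomorphism extends to
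\[ \sigma:R[x][1/\Delta]\to A_e(R'). \]
Decompose
\[ \sigma(\phi_{jl})=c_{jl}+\sum_{\emptyset\neq I\subseteq[e]}h_{jlI},\qquad
c_{jl}\in R',\quad h_{jlI}\in M_I(R'), \]
and let $H$ be the ideal generated by all $h_{jlI}$. There are at most $r$ pairs
$(j,l)$, so $H$ has size at most $(2^e-1)r$. Set $q_j:=p_j-\sum_lc_{jl}z_{jl}$.
Since the $z_{jl}$ are constant vectors, \eqref{eq:y} shows that every coordinate
of $\sigma(y_j)-(q_j+x_j)$ lies in $H$.

The ideal $J\cap A_e(R)$ is graded, so it suffices to show that $H$ contains every
$t\in J\cap M_I(R)$, for each $I\subseteq[e]$. By \eqref{eq:Member} and
Proposition~\ref{prop:Param}, we have $t(y_1,\ldots,y_e)=0$ in $K(x)$. As $t$ has
coefficients in $R$, this is an identity in the subring $R[x][1/\Delta]$, and we
may apply $\sigma$ to it. We find that
\[ t(q_1+x_1,\ldots,q_e+x_e)\equiv t(\sigma(y_1),\ldots,\sigma(y_e))=0\pmod H. \]
The component of the left-hand side in $M_I(R')$ is $t$ itself. Since $H$ is
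graded, $t\in H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ideal} when all residue fields are
infinite]
For each maximal ideal $\fm$, the reduction of $\Delta$ is a nonzero polynomial
over the infinite field $R/\fm$, so it is nonzero at some point. By the Chinese
remainder theorem, these finitely many points have a common lift $p$ with
coordinates in $R$. Then $\Delta(p)$ lies in no maximal ideal.
Proposition~\ref{prop:Expand} with $R'=R$ gives the theorem with $N=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Ideal} for arbitrary residue fields}
\label{sec:Finite}

If a residue field is finite, then the reduction of $\Delta$ may vanish at all of
its points. The following estimate tells us how far the field has to be enlarged.

\begin{prop}\label{prop:Degree}
The polynomial $\Delta$ in Proposition~\ref{prop:Param} can be taken of degree less
than $(r+1)^e$.
\end{prop}

\begin{proof}
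We follow the construction. Define $E_0:=0$ and $E_j:=(r+1)E_{j-1}+1$. We claim
that
\[ \deg\Delta_j\leq rE_{j-1}\quad\text{and}\quad
\deg Y_j\leq rE_{j-1}+1=E_j-E_{j-1}, \]
where $\deg Y_j$ is the largest degree of a coordinate of $Y_j$. Suppose that this
holds for all indices below $j$. Each $g_i$ has degree at most one in each tuple,
so the row vectors $\lambda_i$ in step $j$ have entries of degree at most
\[ (E_1-E_0)+\cdots+(E_{j-1}-E_{j-2})=E_{j-1}. \]
By Lemma~\ref{lm:Cramer}(3), $\Delta_j$ and the entries of the $\psi_{jl}$ have
degree at most $rE_{j-1}$. The bound on $\deg Y_j$ now follows from \eqref{eq:Y},
and the claim is proved. Summing over $j$ gives
\[ \deg\Delta\leq E_e=\frac{(r+1)^e-1}{r}<(r+1)^e. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ideal} in general]
By the Chinese remainder theorem there is a monic $f\in R[\theta]$ of degree $N$
that is irreducible modulo each maximal ideal with finite residue field. Set
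$R':=R[\theta]/(f)$. This is a free $R$-module with basis
$1,\theta,\ldots,\theta^{N-1}$.

Let $\fm$ be a maximal ideal of $R$. If $R/\fm$ is finite, then $R'/\fm R'$ is a
field with $|R/\fm|^N$ elements. By \eqref{eq:N} and Proposition~\ref{prop:Degree},
this number exceeds $\deg\Delta$, so the reduction of $\Delta$ is nonzero at some
point over this field. If $R/\fm$ is infinite, then such a point already exists
over $R/\fm$. In both cases we have a point over $R'/\fm R'$ at which the value of
$\Delta$ is a unit.

The ideals $\fm R'$ are pairwise comaximal, so these points have a common lift $p$
over $R'$. As $R'$ is finite over $R$, every maximal ideal of $R'$ contains some
$\fm R'$. Hence $\Delta(p)$ is a unit in $R'$. By Proposition~\ref{prop:Expand},
$J\cap A_e(R)$ lies in an ideal of $A_e(R')$ of size at most $(2^e-1)r$. By
Lemma~\ref{lm:Descent}, it then lies in an ideal of $A_e(R)$ of size at most
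$(2^e-1)Nr$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Reduction}}\label{sec:Reduction}

For a form $u\in M_{[d]}(k)$ over a finite field $k$, the \emph{analytic rank}
$\ark(u)$ is defined by the requirement that $|k|^{-\ark(u)}$ is the proportion of
tuples $(v_1,\ldots,v_{d-1})$, with $v_j\in k^{n_j}$, for which
$u(v_1,\ldots,v_{d-1},x_d)$ is the zero form. We will use the theorem of Chen-Ye
\cite{CY26b} that
\begin{equation}\label{eq:CY}
\prk_k(u)\ll_d\ark(u)
\end{equation}
for all finite fields $k$. It is needed only to avoid the logarithm when $k$ is
finite.

\begin{proof}[Proof of Theorem~\ref{thm:Reduction}]
A regular local ring $R$ is dominated by a valuation ring of $K$ with the same
residue field. Indeed, if $\pi$ is part of a regular system of parameters, then
one composes the $\pi$-adic valuation with a valuation for $R/\pi R$ obtained by
induction on the dimension. So we may assume that $R$ is a valuation ring.

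If $k$ is infinite, then Theorem~\ref{thm:Integral} gives
\[ \prk_k(\ol{t})\leq\prk_R(t)\leq(2^{d-1}-1)\prk_K(t). \]

Now let $k$ be finite. Write $t=\sum_{i=1}^rg_ib_i$ over $K$, where $r=\prk_K(t)$
and no $g_i$ involves $x_d$. As before, let $r_j$ be the number of $g_i$ of level
$j$. Call $(\ol{v}_1,\ldots,\ol{v}_j)\in k^{n_1}\times\cdots\times k^{n_j}$
\emph{liftable} if it has a lift $(v_1,\ldots,v_j)$ over $R$ at which all $g_i$ of
level at most $j$ vanish.

We claim that each liftable $(j-1)$-tuple extends to at least $|k|^{n_j-r_j}$
liftable $j$-tuples. Fix a suitable lift $(v_1,\ldots,v_{j-1})$. Apply
Lemma~\ref{lm:Cramer}, with no variables, to the $r_j$ linear functions
$g_i(v_1,\ldots,v_{j-1},\cdot)$ of level $j$. Here $\Delta$ is a unit of $R$. The
reductions of the $\psi_l$ have a common kernel of codimension at most $r_j$ in
$k^{n_j}$. If $\ol{v}$ lies in this kernel and $v$ is any lift of it, then
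\[ v-\Delta^{-1}\sum_l\psi_l(v)\,z_l \]
is another lift of $\ol{v}$. It is annihilated by all $\psi_l$, and hence by our
$r_j$ linear functions. This proves the claim.

So a proportion of at least $|k|^{-r}$ of all $(d-1)$-tuples is liftable. For each
such tuple we have $t(v_1,\ldots,v_{d-1},x_d)=0$ at a lift, and therefore
$\ol{t}(\ol{v}_1,\ldots,\ol{v}_{d-1},x_d)=0$. Thus $\ark(\ol{t})\leq r$, and
\eqref{eq:CY} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:Jump}}\label{sec:Jump}

We will twice use the fact that an $a$-dimensional subspace of $k^b$ contains a
vector with at least $a$ nonzero coordinates, namely the sum of the rows of its
reduced echelon basis. This is the observation behind the usual lower bound for
diagonal tensors; see \cite{Naslund20}.

\begin{proof}[Proof of Theorem~\ref{thm:Jump} for $d=4$]
Let $\pi$ be a nonzero element of the maximal ideal and set $n:=25m^2$. Let $t$ be
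the sum of $m$ copies of the form in Example~\ref{ex:Pluecker}, in disjoint
variables $u_i^c,w_i^c$ for $c\in[m]$. Then $\prk_K(t)\leq 3m$ and
\[ \ol{t}=\sum_{c=1}^m\ \sum_{1\leq i<j\leq 4}\pm\,\omega^c_{ij}\,\beta^c_{i'j'}, \]
where $\{i',j'\}$ is the complement of $\{i,j\}$ in $[4]$. Let $V_i:=k^{n_i}$, and
let $W_i\subseteq V_i$ be the subspace on which all $u_i^c$ vanish.

Consider a decomposition of $\ol{t}$ with $s\leq 4m$ terms. We must show that
$s=4m$. Each term is either a linear form times a trilinear form, or a product of
two bilinear forms. Let $s_i$ be the number of terms of the first kind whose linear
factor is a form on $V_i$. Let $V_i'\subseteq V_i$ be the common kernel of these
linear factors, and set $W_i':=W_i\cap V_i'$. Finally, let $\rho_{ij}$ be the
dimension of the span of the restrictions of $\omega^1_{ij},\ldots,\omega^m_{ij}$ to
$V_i'\times V_j'$.

The vectors $\gamma\in k^m$ for which $\sum_c\gamma_c\omega^c_{ij}$ vanishes on
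$V_i'\times V_j'$ form a space of dimension $m-\rho_{ij}$. One of them has at least
$m-\rho_{ij}$ nonzero coordinates. The corresponding bilinear form has rank at least
$2(m-\rho_{ij})$ on $V_i\times V_j$. Its rank is also at most $s_i+s_j$, since it
vanishes on $V_i'\times V_j'$. Hence
\begin{equation}\label{eq:Rho}
\rho_{ij}\geq m-\tfrac12(s_i+s_j).
\end{equation}

We claim that at least $\rho_{12}+\rho_{34}$ terms have factors with supports
$\{1,2\}$ and $\{3,4\}$. Let $P$ be the sum of those terms, regarded as a bilinear
form on $(V_1'\otimes V_2')\times(V_3'\otimes V_4')$. It suffices to show that
$\rk P\geq\rho_{12}+\rho_{34}$.

Fix $v_1\in V_1'$ and $v_2\in V_2'$, and let the last two arguments range over
$W_3'\times W_4'$. Then the terms of the first kind vanish, and each term belonging to
one of the other two pairings of $[4]$ becomes a bilinear form of rank at most $1$.
Also, $\omega_{ij}^c$ vanishes unless $(i,j)=(1,2)$. Therefore
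\begin{equation}\label{eq:Close}
P(v_1\otimes v_2,\,\cdot\,)-\sum_c\omega^c_{12}(v_1,v_2)\,\beta^c_{34}
\quad\text{has rank at most $s$ on }W_3'\times W_4'.
\end{equation}
The same holds with the roles of $\{1,2\}$ and $\{3,4\}$ exchanged.

For $v_1\in W_1'$ and $v_2\in W_2'$ the sum in \eqref{eq:Close} is zero, so
$P(v_1\otimes v_2,\cdot)$ has rank at most $s$ on $W_3'\times W_4'$. These forms span
a space of dimension at most $\rk P\leq s$. Choosing a basis among them and
intersecting their left kernels, we find a subspace $W_3''\subseteq W_3'$ of
codimension at most $s^2$ such that $P$ vanishes on $X\times Y$, where
$X:=W_1'\otimes W_2'$ and $Y:=W_3''\otimes W_4'$. So $P$ is block triangular, and
\begin{equation}\label{eq:Block}
\rk P\geq\rk P|_{(V_1'\otimes V_2')\times Y}+\rk P|_{X\times(V_3'\otimes V_4')}.
\end{equation}

Choose $\rho_{12}$ pairs $(v_1,v_2)\in V_1'\times V_2'$ for which the vectors
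$(\omega^c_{12}(v_1,v_2))_c\in k^m$ are linearly independent. Let $\xi$ be a
nontrivial linear combination of the corresponding tensors $v_1\otimes v_2$. By
\eqref{eq:Close}, the form $P(\xi,\cdot)$ on $W_3''\times W_4'$ differs by a form of
rank at most $ms$ from a nontrivial linear combination of the $\beta^c_{34}$. That
combination has rank at least $n$ on $W_3\times W_4$, and hence at least $n-s-s^2$ on
$W_3''\times W_4'$. Since $ms+s+s^2\leq 24m^2<n$, the form $P(\xi,\cdot)$ is nonzero on
$Y$. So the first summand in \eqref{eq:Block} is at least $\rho_{12}$. By the same
argument the second is at least $\rho_{34}$, and the claim follows.

The claim holds likewise for the other two pairings of $[4]$. Set
$s':=s_1+\cdots+s_4\leq s$. Counting terms and using \eqref{eq:Rho}, we obtain
\[ s\geq s'+\sum_{i<j}\rho_{ij}\geq s'+6m-\tfrac32s'\geq 6m-\tfrac12s. \]
Hence $s\geq 4m$.
\end{proof}

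\begin{proof}[Proof of Theorem~\ref{thm:Jump} for $d>4$]
Let $t$ be the $4$-linear form just constructed. For $j=4,\ldots,d$ take a new tuple
$x_j'$ of variables $x'_{j,a,b}$, with $a\in[n_4]$ and $b\in[4m]$. Define
\[ t':=t(x_1,x_2,x_3,\mu),\qquad\text{where}\quad
\mu_a:=\sum_{b=1}^{4m}\ \prod_{j=4}^d x'_{j,a,b}. \]
This is a $d$-linear form over $R$, and substituting $\mu$ into a decomposition of
$t$ shows that $\prk_K(t')\leq 3m$.

Suppose that the reduction of $t'$ has a decomposition with $s<4m$ terms. Each term has
at most one factor whose support lies in $\{5,\ldots,d\}$. Let $s_j$ be the number of
such factors of level $j$. For $j=5,\ldots,d$ in turn, choose a value $v_j$ over $k$
for $x_j'$ that makes these $s_j$ factors vanish and has at most $s_j$ zero
coordinates. This is possible because, given the earlier choices, the factors impose
$s_j$ linear conditions on $v_j$.

The coordinatewise product of $v_5,\ldots,v_d$ then has fewer than $4m$ zeros. So after
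substituting these vectors, the linear map $x_4'\mapsto\mu$ is surjective. Substituting
a linear section of this map for $x_4'$ turns the reduction of $t'$ into $\ol{t}$. In
each surviving term of the decomposition, both factors involve at least one of the
first four tuples. Hence $\prk_k(\ol{t})\leq s<4m$, which contradicts the case $d=4$.
\end{proof}

\end{document}
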